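# The directions of CR extension are exactly those of attached discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a smooth generic submanifold of $\mathbb C^N$ and $p\in M$. We prove that all germs of CR functions at $p$ extend to a wedge in a direction $v$ if and only if $v$ is interior to the cone of normal derivatives of arbitrarily small analytic discs attached to $M$ through $p$. At a minimal point we determine the union of the wave front sets of all CR germs and show that it is convex. We then replace the sector criterion of Baracco and Zampieri by a two-sided criterion that needs no semirigidity.

## 1. Introduction

### Notation

Let $M\subset\mathbb C^l_z\times\mathbb C^n_w=\mathbb C^N$ be a $C^\infty$ generic submanifold through $0$, given by
$$\rho(Z):=y-h(x,w)=0,\qquad Z=(z,w),\quad z=x+iy,\quad h(0)=0,\quad dh(0)=0 .$$
Put $\operatorname{pr}Z=(x,w)$, and identify $a\in\mathbb C^l$ with $(a,0)$. A *CR germ* is a germ at $0$ of a continuous CR function. The letter $U$ denotes an open neighbourhood of $0$ in $M$.

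A CR germ *extends in the direction* $v\in\mathbb R^l\setminus0$ if, for some $0<\epsilon<|v|$, it extends holomorphically, and continuously up to the edge, to
$$W(v,\epsilon)=\{Z:\ |\operatorname{pr}Z|<\epsilon,\ \rho(Z)=sv',\ 0<s<\epsilon,\ |v'-v|<\epsilon\}.$$
Let $WF_0f\subset\mathbb R^l\setminus0$ be the hypo-analytic wave front set at $0$, and put
$$\Sigma=\bigcup\{WF_0f:\ f\text{ a CR germ}\}.$$

A *disc* is a $C^\infty$ map on the closed unit disc $\overline\Delta$ that is holomorphic in $\Delta$. A disc $A=(z,w)$ is *attached to* $U$ if $A(\mathbb T)\subset U$, where $\mathbb T=\partial\Delta$. If $A(1)=0$, the normal component of its inward derivative at $1$ is $\nu(A)=-\operatorname{Im}z'(1)$. Define
$$\Gamma_U=\{\nu(A):\ A\text{ attached to }U,\ A(1)=0\}.$$
This is a cone, because discs can be composed with automorphisms of $\Delta$ fixing $1$.

### Previous results

All CR germs extend to *some* wedge if and only if $M$ is minimal at $0$ (Trépreau [Tr], Tumanov [Tu1], Baouendi–Rothschild [BR2]). Finite type implies minimality. These theorems do not identify the directions of extension.

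Conditions for extension in given directions are known in the following settings:

- the Levi cone [AH, BPo] and the first nonvanishing brackets [BPi, Bo];
- hypersurfaces of finite type, including the sector and ray conditions [BF, BT2, FR];
- rigid and semirigid manifolds [BRTv, BR1];
- sector and ray conditions on more general manifolds of higher type [BZ, BZZ];
- certain weakly pseudoconcave manifolds [AHNP].

In particular, Baracco and Zampieri [BZ, Theorem 1.1] consider $M$ of finite type and its slice over a complex line in the $w$-space. They assume that the leading weighted part of $\xi^o\cdot h$ on the slice has degree $m$, is independent of $x$, and is nonnegative on a sector of opening $>\pi/m$. They conclude that every CR germ extends in some direction $v$ with $\xi^o\cdot v>0$. They prove a converse for a special family of hypersurfaces, and note that a precise description of the wedge had not been found.

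To my knowledge, geometric converses have been available only for special classes of manifolds. Extension to a full neighbourhood is equivalent to $C^\infty$ hypoellipticity [NP], but its geometric characterization is described in [AHNP] as far from understood, even for real analytic hypersurfaces.

### New results

**Theorem A.** *Let $M$ be any smooth generic submanifold and $v\ne0$. Every CR germ extends in the direction $v$ if and only if $v\in\operatorname{int}\Gamma_U$ for every $U$.*

Thus all CR germs on a hypersurface extend to a prescribed side if and only if there are arbitrarily small attached discs through $0$ that enter that side transversally at $0$. In any codimension, all CR germs extend to a full neighbourhood of $0$ if and only if $\Gamma_U=\mathbb R^l$ for every $U$.

**Theorem B.** *Let $M$ be minimal at $0$ and $\xi\neq0$. The following are equivalent.*

1. *$\xi\notin\Sigma$.*
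2. *Every CR germ extends in some direction $v$ with $\xi\cdot v<0$.*
3. *For every $U$ there is $v\in\Gamma_U$ with $\xi\cdot v<0$.*

*Hence $\Sigma\cup\{0\}=\bigcup_U\{\xi:\ \xi\cdot v\ge0\text{ for all }v\in\Gamma_U\}$, and this cone is convex.*

Statement (2), with $\xi=-\xi^o$, is the conclusion of Theorems 1.1 and 1.2 of [BZ]. Theorem B gives a necessary and sufficient condition for it, without assuming finite type.

For a criterion in terms of Taylor coefficients, give $w$ weight $1$ and $x_j$ an integer weight $m_j\ge2$. Suppose that
$$h_j=P_j(x,w)+\mathcal O^{m_j+1}.\tag{1}$$
Here $P_j$ is a real weighted homogeneous polynomial of degree $m_j$, possibly zero, and the remainder has only Taylor monomials of weight $>m_j$. The Bloom–Graham normal form is an example. Since $dh(0)=0$, $P_j$ involves only $w$ and the $x_i$ with $m_i<m_j$.

Let $T_1$ be harmonic conjugation on $\mathbb T$, normalized to vanish at $1$, and let
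$$d\mu=\frac{d\theta}{\pi|1-e^{i\theta}|^2}.$$
For a disc $\phi$ in $\mathbb C^n$ with $\phi(1)=0$, define recursively $x_j^\phi=-T_1P_j(x^\phi,\phi)$. For $\xi\ne0$ put
$$m=\min\{m_j:\xi_j\ne0\},\qquad P_\xi=\sum_{m_j=m}\xi_jP_j,$$
$$I_\xi(\phi)=\int P_\xi(x^\phi,\phi)\,d\mu,\qquad \tau(\xi)=\inf_{\phi\not\equiv0}\frac{I_\xi(\phi)}{\int|\phi|^m\,d\mu}.$$

**Theorem C.** *Let $M$ be minimal at $0$.*

*(a) If $\tau(\xi)<0$, then $\xi\notin\Sigma$. It suffices that the expansion (1) and this inequality hold for a slice $M\cap\{w\in L\}$, where $L$ is a complex subspace.*

*(b) If $\tau(\xi)>0$ for $M$ itself, then $\xi\in\Sigma$.*

*(c) If $P_\xi$ is independent of $x$, then $\tau(\xi)\ge t$ if and only if $P_\xi-t|w|^m$ has a plurisubharmonic minorant on $\mathbb C^n$ that vanishes at $0$.*

Section 7 shows that (a) strictly contains [BZ, Theorem 1.1]. It also shows that the leading terms cannot in general decide the case $\tau(\xi)=0$.

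That discs produce extension is classical. The new content of Theorems A and B is the converse, together with the convexity of $\Sigma$. The new content of Theorem C is a two-sided criterion in arbitrary codimension without semirigidity. For hypersurfaces and rigid manifolds, the use of subharmonic barriers is a familiar idea.

The substitution $F(\zeta,\zeta^k)$ used below comes from Poletsky's theory [Po]. The peak function in Proposition 5 is a standard device, in the spirit of Havin's lemma.

## 2. Quoted results

For a compact set $K$, let $\widehat K$ be its polynomial hull and $P(K)$ the uniform closure of the holomorphic polynomials on $K$.

**(BT)** [BT1] Every CR germ belongs to $P(K)$ for some compact neighbourhood $K$ of $0$ in $M$. Conversely, elements of such a $P(K)$ define CR germs.

**(T)** [Tu1; BRTp; BER, Ch. VIII] Let $M$ be minimal at $0$. There are discs $\phi_0,\dots,\phi_l$ in $\mathbb C^n$, vanishing at $1$ and arbitrarily small in $C^1$, with the following property. If $A_\lambda$ is the attached disc with $A_\lambda(1)=0$ and $w$-component $\phi_\lambda=\phi_0+\sum\lambda_j\phi_j$, then $\lambda\mapsto\nu(A_\lambda)$ is a local diffeomorphism at $0\in\mathbb R^l$.

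This is the existence of small discs of defect zero. It is usually stated in $C^{1,\alpha}$. The property is open, so approximation in $C^{1,\alpha/2}$ gives smooth $\phi_j$.

**(BR)** [BR2] If $M$ is not minimal at $0$, some CR germ extends in no direction.

**(AH)** [AH; Tu2] Let $M_1,\dots,M_l$ be smooth manifolds with common boundary $M$ near $0$, whose inward normal directions $v_1,\dots,v_l$ at $0$ are independent. A continuous function on $\bigcup M_j$ that is CR on each $M_j$ extends in every direction $\sum c_jv_j$ with all $c_j>0$.

**(P)** [Po; LS] For continuous $R:\mathbb C^n\to\mathbb R$, the function
$$a\mapsto\inf\Big\{\frac1{2\pi}\int R\circ f\,d\theta:\ f\text{ a disc},\ f(0)=a\Big\}$$
is plurisubharmonic or identically $-\infty$. Also, let $K$ be compact in an open ball $\mathbb B$, let $a\in\widehat K$, and let $\varepsilon>0$. Then there is a disc $f$ in $\mathbb B$ with $f(0)=a$ and $\operatorname{dist}(f,K)<\varepsilon$ on $\mathbb T$ outside a set of normalized measure $<\varepsilon$.

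**(W1)** [BCT; BR1; Tv] $WF_0f$ is a closed cone in $\mathbb R^l\setminus0$, unchanged by holomorphic coordinate changes tangent to the identity. It is empty exactly when $f$ is holomorphic near $0$. The germ $f$ extends in the direction $v$ if and only if $\eta\cdot v>0$ for all $\eta\in WF_0f$. For continuity up to the edge, see [BER, Ch. VII].

**(W2)** [BCT; Tv] Let $X_d=M\cap\{w=0,\ |x|\le d\}$ and $z^2=\sum z_j^2$. There is $d_0>0$ such that the following holds for $0<d,|\xi|<d_0$ and $f$ continuous and CR near $X_d$. We have $\xi\notin WF_0f$ if and only if, for some $c,C>0$,
$$\Big|\int_{X_d}f\,e^{-\lambda(i\eta\cdot z+z^2)}dz\Big|\le Ce^{-c\lambda}\qquad(\lambda\ge1,\ \eta\in\mathbb C^l,\ |\eta-\xi|<c).$$

This is the FBI criterion. In the usual phase $i\theta\cdot(a-z)-\kappa\langle\theta\rangle(a-z)^2$, take $\kappa=1/|\xi|$, $\lambda=\kappa\langle\theta\rangle$ and $\eta=\theta/\lambda+2ia$. Complex $\lambda$ near the positive axis are recovered by Phragmén–Lindelöf. The usual amplitude, which is affine in $z$, is recovered by Cauchy's estimates in $\eta$.

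## 3. Bishop's equation and gluing

All statements are local, so we cut off $h$ and assume $h\in C_c^\infty$ and $\|dh\|\le\frac12$. We write $H^k$ for the Sobolev spaces on $\mathbb T$.

If $A(1)=0$ and $y=O(|1-\zeta|^2)$ on $\mathbb T$, Poisson's formula gives
$$\nu(A)=\int y\,d\mu.\tag{2}$$
This applies to attached discs, since $dh(0)=0$.

If $G\in C^1(\overline\Delta)$ is holomorphic and $G(1)=0$, then
$$\int G^2d\mu=-\frac1\pi\int\zeta\Big(\frac{G}{1-\zeta}\Big)^2d\theta=0.$$
Therefore, also for vector-valued $G$,
$$\|\operatorname{Re}G\|_{L^2(\mu)}=\|\operatorname{Im}G\|_{L^2(\mu)}.\tag{3}$$

We need Bishop's equation for discs whose derivatives are large.

**Lemma 1.** *(a) For a disc $w$, a function $e\in H^2(\mathbb T,\mathbb R^l)$ and $c\in\mathbb R^l$, there is a unique holomorphic $z$ with $H^2$ boundary values such that $x(1)=c$ and $y=h(x,w)+e$ on $\mathbb T$. It depends smoothly on the data in $H^2$, and*
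$$\|x'\|_{L^2}\le\|w'\|_{L^2}+2\|e'\|_{L^2},\qquad\|x-c\|_{H^2}\le C(1+\|w\|_{H^2}+\|e\|_{H^2})^3.\tag{4}$$

*(b) Let $x\in H^2$ solve $x=c-T_1\tilde h(\zeta,x)$, where $\tilde h$ is smooth near the graph of $x$ and $\|\tilde h_x\|\le\frac34$. Then $x$ is smooth, and the linearized equation is invertible in every $H^k$, $k\ge2$. Hence the solution persists under small perturbations and depends smoothly on parameters.*

*Proof.* Let $a\in H^k$ be a real matrix function with $\|a\|_\infty\le\frac34$, and put $Lu=u+T_1(au)$. If $Lu=0$, then $u+iau$ extends holomorphically and vanishes at $1$, so $u=0$ by (3). Conjugation has norm $1$ on $L^2$, so
$$\|u\|_{H^k}\le C(\|Lu\|_{H^k}+\|u\|_{C^{k-1}}).$$
Thus $L$ is injective with closed range. The same holds for $sa$, $0\le s\le1$. So $L$ has index $0$ and is invertible.

In (a), uniqueness follows by applying (3) to the difference of two solutions. For existence, consider $x=c-T_1(th(x,w)+e)$ with $0\le t\le1$. Differentiating once gives the first estimate in (4). Differentiating twice gives
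$$\|x''\|_{L^2}\le\tfrac12\|x''\|_{L^2}+C\big(\|x'\|_{L^4}^2+\|w'\|_{L^4}^2+\|w''\|_{L^2}+\|e''\|_{L^2}\big).$$
Since $\|x'\|_{L^4}^2\le C\|x'\|_{L^2}^{3/2}\|x''\|_{L^2}^{1/2}$, the second estimate follows. The set of $t$ for which a solution exists contains $0$. It is closed by these bounds and open by the implicit function theorem, which also gives smooth dependence.

For (b) only smoothness remains. If $x\in H^k$ with $k\ge2$, then $-x^{(k)}$ is the conjugate function of $\tilde h_xx^{(k)}+R$, where $R\in H^1$ and $\tilde h_x(\zeta,x)\in C^1$. Difference quotients $D$ therefore satisfy $\|Dx^{(k)}\|_{L^2}\le\frac34\|Dx^{(k)}\|_{L^2}+C$. Hence $x\in H^{k+1}$. ∎

**Lemma 2.** *Let $F(\zeta,\sigma)$ be smooth on $\mathbb T\times\overline\Delta$ and holomorphic in $\sigma$. Suppose that $F(\cdot,0)$ is the boundary value of a disc. Then there are discs $G_k$, depending linearly and continuously on $F$, with $\|G_k\|_{H^2}\le Ck^2$ and*
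$$|G_k(\zeta)-F(\zeta,\zeta^k)|\le C_pk^{-p}|1-\zeta|^2\qquad(\zeta\in\mathbb T,\ p\ge1).$$
*The constants are uniform for $F$ in bounded subsets of $C^\infty$.*

*Proof.* Write $F=\sum_{j\in\mathbb Z,\,s\ge0}c_{js}\zeta^j\sigma^s$. The coefficients decrease rapidly, and $c_{j0}=0$ for $j<0$. A term of $F(\zeta,\zeta^k)$ with negative frequency $j+ks$ has $|j|>k$ and $|j+ks|\le|j|$. So the sum $R_k$ of these terms is $O(k^{-p})$ in $C^2$ for every $p$.

Let $\ell_k$ be the affine function of $\zeta$ with the same 1-jet along $\mathbb T$ at $1$ as $R_k$. Take $G_k=F(\zeta,\zeta^k)-R_k+\ell_k$. ∎

**Lemma 3.** *In Lemma 2, let $B$ be the disc with boundary value $F(\cdot,0)$. Suppose that $B(1)=0$, that $F(\mathbb T\times\mathbb T)\subset U$, and that $F(\zeta,\cdot)$ is constant for $\zeta$ near $1$. Then for large $k$ there are discs $A_k$ attached to $U$ with $A_k(1)=0$ and $\nu(A_k)\to\nu(B)$.*

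*Proof.* We have $G_k(1)=0$, $\nu(G_k)=\nu(B)$, and $|\rho(G_k)|\le C_pk^{-p}|1-\zeta|^2$ on $\mathbb T$. Let $A_k$ be given by Lemma 1(a), with $c=0$, $e=0$ and the same $w$-component as $G_k$.

The difference $D_k$ of the $z$-components vanishes at $1$, and on $\mathbb T$
$$|\operatorname{Im}D_k|\le\tfrac12|\operatorname{Re}D_k|+|\rho(G_k)|.$$
By (3), $\|D_k\|_{L^2}=O(k^{-p})$ for every $p$. By (4), $\|D_k\|_{H^2}=O(k^6)$. Hence
$$\|D_k\|_{C^1}\le C\|D_k\|_{L^2}^{1/4}\|D_k\|_{H^2}^{3/4}\to0 .$$
Since $F(\mathbb T\times\mathbb T)$ is compact in $U$, the lemma follows. ∎

## 4. From the polynomial hull to attached discs

In this section $M$ is minimal at $0$. We first show that a disc with boundary in a Tumanov wedge can be replaced by an attached disc with the same $\nu$.

**Proposition 4.** *For every $U$ there are a closed convex cone $\mathcal C\subset\mathbb R^l$ containing no line, a vector $v_0\in\operatorname{int}\mathcal C$, and $\delta>0$ with the following properties.*

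*(a) Every point of $\Omega(\delta)=\{|Z|\le\delta,\ \rho(Z)\in\mathcal C\}$ lies on a disc attached to $U$.*

*(b) Let $B$ be a disc with $B(1)=0$ and $|B|<\delta$. If for some $\beta>0$*
$$\rho(B(\zeta))-\beta|1-\zeta|^2v_0\in\mathcal C\qquad(\zeta\in\mathbb T),\tag{5}$$
*then $\nu(B)\in\Gamma_U$.*

*Proof.* Take the family in (T). After a small shift of $\lambda$, we may assume $v_0:=\nu(A_0)\ne0$. For $u=(c,w^0)$ and $t\in[0,1]$, let $A_{u,\lambda,t}$ be the attached disc with $x(1)=c$ and $w$-component $w^0+t\phi_\lambda$. By (4), these discs are attached to $U$ when $\phi_0,u,\lambda$ are small. They are constant for $t=0$.

Consider the point $A_{u,\lambda,t}(1-s)$. At $s=0$ its projection is $u$, so for small $s\geq 0$ we can use this projection as a parameter in place of $u$. The value of $\rho$ at this point is $s$ times a smooth function. That function equals $\nu(A_\lambda)$ when $(u,s,t)=(0,0,1)$. For $t=1$ we set it equal to $v$ and solve for $\lambda=\lambda(u,v,s)$. We then use this $\lambda$ for all $t$.

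This gives a smooth family $D=D[u,v,s,t]$ of discs attached to $U$, for $|u|,|v-v_0|\le\delta_0$, $0\le s\le\delta_0<1$ and $0\le t\le1$. It satisfies
$$\operatorname{pr}D(1-s)=u,\qquad\rho(D(1-s))=s\,g(u,v,s,t),\qquad g(u,v,s,1)=v,\tag{6}$$
with $g$ smooth. For $t=0$, $D$ is constant and $g=0$.

Put
$$\ell(e)=\frac{e\cdot v_0}{|v_0|^2},\qquad V=\{v:\ \ell(v)=1,\ |v-v_0|\le\delta_0/2\},\qquad\mathcal C=\mathbb R_{\ge0}V.$$
Choose $\delta$ so that $|Z|\le\delta$ implies $|\operatorname{pr}Z|<\delta_0/2$ and $\ell(\rho(Z))<\delta_0/2$. Then (a) follows from (6). We prove (b) in four steps.

*Step 1: attach an arc around $1$.* Let $e=\rho(B)|_{\mathbb T}$. It takes values in $\mathcal C$ and vanishes only at $1$. As $\mathcal C$ contains no line, $e=O(|1-\zeta|^2)$.

Let $\chi_j(e^{i\theta})=\chi(j\theta)$, where $0\le\chi\le1$ is smooth, vanishes near $0$, and equals $1$ outside $[-1,1]$. Then $\chi_je\to e$ in $H^2$. Lemma 1 gives discs $B_j\to B$ in $H^2$, with the same $w$-component as $B$, such that $B_j(1)=0$ and $\rho(B_j)=\chi_je$.

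Fix a large $j$. Write $\chi_je=s(\zeta)v(\zeta)$, where $s=\chi_j\ell(e)$ vanishes near $1$ and $v:\mathbb T\to V$ is smooth.

*Step 2: make $s$ positive.* Choose a smooth $t:\mathbb T\to[0,1]$ that vanishes near $1$ and equals $1$ on $\operatorname{supp}s$. Keeping the $w$-component, consider
$$y=h(x,w)+(s+\epsilon)\,g\big((x,w),v,s+\epsilon,t\big),\qquad x(1)=0 .$$
For $\epsilon=0$ the last term equals $sv$ identically in $x$, because at each $\zeta$ either $s=0$ or $t=1$. So Lemma 1(b) gives solutions $B_{j,\epsilon}\to B_j$ as $\epsilon\downarrow0$. Since $t=0$ near $1$, we have $B_{j,\epsilon}(1)=0$.

*Step 3: glue.* Fix a small $\epsilon>0$. With $r=1-s(\zeta)-\epsilon$, put
$$F(\zeta,\sigma)=D\big[\operatorname{pr}B_{j,\epsilon}(\zeta),v(\zeta),s(\zeta)+\epsilon,t(\zeta)\big]\Big(\frac{\sigma+r}{1+r\sigma}\Big).$$
By (6), $F(\zeta,0)=B_{j,\epsilon}(\zeta)$, and the hypotheses of Lemma 3 hold. We obtain elements of $\Gamma_U$ arbitrarily close to $\nu(B)$.

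*Step 4: obtain $\nu(B)$ exactly.* For $a\in\mathbb R^l$ let $B^a=B+ia(1-\zeta)$. Then $\nu(B^a)=\nu(B)+a$. On $\mathbb T$ we have $\operatorname{Re}(1-\zeta)=\frac12|1-\zeta|^2$. Together with $dh(0)=0$, this gives
$$\rho(B^a)-\rho(B)=O(|a||1-\zeta|^2).$$
So $B^a$ satisfies the hypotheses of (b), with $\beta/2$, for $a$ in a small closed ball $|a|\le a_0$.

Carry out Steps 1–3 for this compact family, with the same cutoffs and the same $j,\epsilon,k$ for all $a$. Each construction is continuous in $a$, and each convergence is uniform in $a$. We get a continuous map $\Psi$ from the ball into $\Gamma_U$ with $|\Psi(a)-\nu(B)-a|\le a_0$. By Brouwer's theorem, $a\mapsto a+\nu(B)-\Psi(a)$ has a fixed point. There $\Psi(a)=\nu(B)$. ∎

**Proposition 5.** *For every $U$ there is a compact neighbourhood $K$ of $0$ in $M$ such that $W(v,\epsilon_0)\subset\widehat K$ implies $v\in\operatorname{int}\Gamma_U$.*

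*Proof.* Take $\mathcal C,v_0,\delta$ from Proposition 4. Choose $b>0$ so that $u+tv_0\in\mathcal C$ whenever $|u|\le bt$. Choose $0<\kappa\le\frac12$ with $|v_0|\tan(\kappa\pi/2)\le b$. Since $\|dh\|\le\frac12$,
$$\rho(Z+i\psi v_0)\in\rho(Z)+\tfrac12(\operatorname{Re}\psi)v_0+\mathcal C\qquad(\psi\in\mathbb C,\ |\arg\psi|\le\kappa\pi/2).\tag{7}$$
Put $L=36/b$, choose $r>0$ with $(6+L|v_0|)r<\delta$, and let $K=M\cap\{|Z|\le r\}$.

Suppose $W(v,\epsilon_0)\subset\widehat K$. This hypothesis persists for nearby $v$ with smaller $\epsilon_0$, so it is enough to prove $v\in\Gamma_U$.

*Step 1: a disc with the right derivative.* Let $J$ be the closed left half of $\mathbb T$. Take a smooth $\chi\ge0$ supported in $J$ with $\int\chi\,d\mu=1$. For small $\gamma,\eta>0$ and $|v'-v|\le\epsilon_0/2$, Lemma 1 gives a disc $B_0$ with $w=0$, $B_0(1)=0$ and
$$\rho(B_0)=\eta\big(\chi v'+4\gamma|1-\zeta|^2v_0\big)\quad\text{on }\mathbb T .$$
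It has $\|B_0\|_{C^1}=O(\eta)$, so (2) gives $\nu(B_0)=\eta(v'+8\gamma v_0)+O(\eta^2)$. For small $\gamma$ and $\eta$, Brouwer's theorem provides $v'$ with $\nu(B_0)=\eta v$.

Fix such data and put $\beta=\eta\gamma$. Taking $\eta$ small, we have $|B_0|<r$, $4\beta|v_0|\le r$, and
$$q(\zeta):=B_0(\zeta)-4i\beta|1-\zeta|^2v_0\in W(v,\epsilon_0)\cup K\subset\widehat K\qquad(\zeta\in\mathbb T).$$

*Step 2: push most of the boundary close to $K$.* Let $\varepsilon>0$. From now on $o(1)$ refers to $\varepsilon\to0$, and measures are normalized.

Divide $J$ into arcs $J_i$ on which $q$ oscillates by less than $\varepsilon$, and pick $\zeta_i\in J_i$. By (P) there are discs $f_i$ with $|f_i|<2r$, $f_i(0)=q(\zeta_i)$, and $\operatorname{dist}(f_i,K)<\varepsilon$ on $\mathbb T$ outside a set of measure $<\varepsilon$. Take smooth $0\le\chi_i\le1$ supported in the interior of $J_i$, with $\sum\chi_i=1$ on $J$ outside a set of measure $<\varepsilon$. Put
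$$F(\zeta,\sigma)=B_0(\zeta)+\sum_i\chi_i(\zeta)\big(f_i(\sigma)-f_i(0)\big).$$
Then $|F|<4r$. Outside a subset of $J\times\mathbb T$ of measure $<2\varepsilon$, we have on $\mathbb T\times\mathbb T$
$$\big|\rho(F)-4\beta|1-\zeta|^2v_0\big|\le3\varepsilon .$$

By Fubini's theorem, for each $k$ there is $\alpha$ such that $(\zeta,e^{i\alpha}\zeta^k)$ is exceptional only for a set of $\zeta$ of measure $<2\varepsilon$. Apply Lemma 2, which is uniform in $\alpha$, to $F(\zeta,e^{i\alpha}\sigma)$ with $k$ large. We obtain a disc $G$ with $|G|<5r$ and $|G-B_0|\le\varepsilon|1-\zeta|^2$ on $\mathbb T\setminus J$, such that the compact set
$$E=\big\{\zeta\in J:\ \big|\rho(G)-4\beta|1-\zeta|^2v_0\big|\ge5\varepsilon\big\}$$
has measure $<2\varepsilon$.

*Step 3: push the exceptional part into the wedge.* Choose a smooth $a:\mathbb T\to[0,1]$ that equals $1$ on $E$, is supported in $\{|\zeta-1|\ge1\}$, and has mean $<3\varepsilon$. Put
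$$g(\zeta)=\sqrt\varepsilon+\frac1{2\pi}\int\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta}\,a(e^{i\theta})\,d\theta,\qquad\psi=Lr\Big(\frac g{1+g}\Big)^\kappa .$$
Since $\operatorname{Re}g\ge\sqrt\varepsilon$ on $\overline\Delta$, the function $\psi$ is a disc with $|\psi|\le Lr$ and $|\arg\psi|\le\kappa\pi/2$. On $E$ we have $|g/(1+g)|\ge\frac12$, and hence $\operatorname{Re}\psi\ge Lr/2$.

In the complex neighbourhood $|\zeta-1|<\frac12$, the function $g$ is holomorphic and equals $\sqrt\varepsilon+O(\varepsilon)$. So $\psi$ is holomorphic and $o(1)$ there. Let $\psi_1=\psi(1)+\psi'(1)(\zeta-1)$. By Cauchy's estimates, $\psi_1=o(1)$ on $\overline\Delta$, and $\psi-\psi_1=o(1)|1-\zeta|^2$ for $|\zeta-1|\le\frac14$.

Define
$$B=G+i(\psi-\psi_1)v_0.$$
Then $B(1)=0$, $\nu(B)=\eta v$ and $|B|<\delta$. We check (5) for small $\varepsilon$ in three cases.

- If $|\zeta-1|\le\frac14$, then $\rho(B)=(4\beta v_0+o(1))|1-\zeta|^2$.
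- If $|\zeta-1|\ge\frac14$ and $\zeta\notin E$, then $\rho(G-i\psi_1v_0)=4\beta|1-\zeta|^2v_0+o(1)$. By (7), adding $i\psi v_0$ changes $\rho$ by an element of $\mathcal C$.
- If $\zeta\in E$, the vector $u=\rho(G-i\psi_1v_0)-\beta|1-\zeta|^2v_0$ satisfies $|u|\le9r\le\frac b2\operatorname{Re}\psi$. So $u+\frac12(\operatorname{Re}\psi)v_0\in\mathcal C$, and (7) applies again.

Proposition 4(b) now gives $\eta v\in\Gamma_U$. ∎

## 5. Proof of Theorem A

The next two lemmas are standard.

**Lemma 6.** *Let $K$ be a compact neighbourhood of $0$ in $M$ and $S\subset\mathbb R^l\setminus0$. If every $f\in P(K)$ extends in some direction in $S$, then $\widehat K$ contains a wedge $W(v,\epsilon)$ with $v\in S$.*

*Proof.* Let $v$ run through a countable dense subset of $S$, and let $\epsilon$ run through small positive rationals. For each pair, consider the Banach space of pairs $(f,\tilde f)$, where $f\in P(K)$ and $\tilde f$ is a bounded holomorphic extension to $W(v,\epsilon)$, continuous up to the edge.

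The projections to $P(K)$ are injective by boundary uniqueness, and their images cover $P(K)$. By the Baire and open mapping theorems, one of them is an isomorphism. For that wedge, $\sup_W|Q|\le C\sup_K|Q|$ for all polynomials $Q$. Applying this to powers of $Q$ removes $C$. ∎

**Lemma 7.** *If $f\in P(K)$, $U\subset K$, and $v_1,\dots,v_l\in\Gamma_U$ are independent, then $f$ extends in every direction $\sum c_jv_j$ with all $c_j>0$.*

*Proof.* Let $v_j=\nu(A_j)$. By Lemma 1, adding a constant to the $w$-component and varying $x(1)$ gives a smooth family $A_{j,u}$ attached to $U$, with $\operatorname{pr}A_{j,u}(1)=u$. For small $u$ and $s\ge0$, the points $A_{j,u}(1-s)$ form a manifold $M_j$ with boundary $M$ and inward direction $v_j$. Polynomials converging to $f$ on $K$ converge uniformly on $M_j$, by the maximum principle. Apply (AH). ∎

*Proof of Theorem A.* If $v\in\operatorname{int}\Gamma_U$, then $v$ is a positive combination of a basis contained in $\Gamma_U$. So (BT) and Lemma 7 give sufficiency.

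Conversely, suppose that all CR germs extend in the direction $v$. Then $M$ is minimal by (BR). Given $U$, take $K$ from Proposition 5 and apply Lemma 6 with $S=\{v\}$. ∎

## 6. Convexity and the proof of Theorem B

**Proposition 8.** *If $M$ is minimal at $0$ and $\xi_1,\xi_2\in\Sigma$, then $\xi_1+\xi_2\in\Sigma$.*

The idea is to build polynomials that behave like $e^{i\lambda\xi_j\cdot z}$ and to multiply them.

*Proof.* Let $\xi_j\in WF_0f_j$, where $f_j\in P(K_0)$ and $\sup_{K_0}|f_j|<1$. Apply Proposition 4(a) with $U\subset K_0$, and rescale $v_0$ so that $|v_0|=1$. Polynomials bounded by $1$ that converge to $f_j$ on $K_0$ also converge, with the same bound, on $\Omega(\delta)$. By (W1), $\xi_j\cdot v_0>0$, so $\xi:=\xi_1+\xi_2\ne0$. Assume that $\xi\notin\Sigma$.

*Step 0: coordinates.* Pull everything back by $(z,w)\mapsto(z+iR_0z^2v_0,w)$, with $R_0$ large. Polynomials pull back to polynomials. Keep the notation $\rho$ for the pulled-back defining function and $\Omega(\delta)$ for the corresponding sets, and decrease $\delta$. Now $d\rho(0)=dy$, and $\rho(x,0)\in|x|^2v_0+\mathcal C$ for small real $x$.

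Write $M\cap\{w=0\}=\{x+i\varphi(x)\}$, where $\varphi=O(|x|^2)$. For $0\le s\le1$,
$$\rho(x+is\varphi(x),0)=(1-s)\big(\rho(x,0)+O(|x|^4)\big).$$
So for suitable small $b,\delta,d>0$ we have
$$x+is\varphi(x)\in\Omega(\delta/2)\qquad(|x|\le2d,\ 0\le s\le1),\tag{8}$$
$$\Omega(\delta/2)+a+itv_0\subset\Omega(\delta)\qquad(a\in\mathbb C^l,\ |a|\le bt,\ 0\le t\le\delta/4).\tag{9}$$
The second inclusion uses $d\rho(0)=dy$ and $v_0\in\operatorname{int}\mathcal C$.

Multiply $\xi_1,\xi_2$ by a common small positive number, and take $d$ small, so that (W2) applies to $\xi_1,\xi_2,\xi$. Let $\mathbb B_r$ be the closed ball of radius $r$ in $\mathbb R^l$. For a polynomial $Q$ put
$$\mathcal FQ(\lambda,\eta)=\int_{\mathbb B_d}Q(x,0)e^{-\lambda(i\eta\cdot x+x^2)}dx .$$
By Stokes' theorem, this differs from the integral over $X_d$ by an integral over the collar $\{x+is\varphi(x):|x|=d,\ 0\le s\le1\}$. As $d$ and the $\xi_j$ are small, (8) shows that the difference is $O(e^{-\lambda d^2/2}\sup_{\Omega(\delta/2)}|Q|)$ for $\eta$ near $\xi_1$, $\xi_2$ or $\xi$.

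*Step 1: a uniform estimate at $\xi$.* Let $K=M\cap\{|Z|\le\delta/2\}$. For $j\in\mathbb N$, consider the set of $f\in P(K)$ satisfying the estimate in (W2) at $\xi$ with $C=j$ and $c=1/j$. These sets are closed, convex and symmetric, and they cover $P(K)$. By Baire's theorem, one contains a ball about $0$. Hence, for some $c>0$ and all polynomials $Q$,
$$|\mathcal FQ(\lambda,\eta)|\le Ce^{-c\lambda}\sup_{\Omega(\delta/2)}|Q|\qquad(\lambda\ge1,\ |\eta-\xi|<c).\tag{10}$$

*Step 2: approximate exponentials.* Choose positive numbers in this order: $r$ small compared with $c$ and $d^2$, then $\sigma$ small compared with $r^2$, then $\epsilon$ small compared with $c\sigma$. Put $t=r/b$. Constants $C$ in exponents do not depend on these choices.

The estimate in (W2) fails for $f_j$ at $\xi_j$. So there are arbitrarily large $\lambda_j$, points $\eta_j$ with $|\eta_j-\xi_j|<\epsilon$, and polynomials $Q_j$ bounded by $1$ on $\Omega(\delta)$, such that
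$$|\mathcal FQ_j(\lambda_j,\eta_j)|>e^{-\epsilon\lambda_j}.$$
By continuity we may take $\lambda_j$ rational. Define polynomials
$$g_j(z,w)=\int_{\mathbb B_r+i\sigma v_0}Q_j(z+a,w)\,e^{-\lambda_j(i\eta_j\cdot a+a^2)}da .$$
For $|a|\le1$, the exponential factor has modulus at most
$$\exp\lambda_j\big(\xi_j\cdot\operatorname{Im}a+|\operatorname{Im}a|^2-|\operatorname{Re}a|^2+\epsilon\big).$$
By (8) and (9),
$$|g_j|\le e^{C\sigma\lambda_j}\ \text{ on }\ \Omega(\delta/2)+itv_0\ \text{ and on }\ \mathbb B_d+i[0,t]v_0.\tag{11}$$

For $w=0$, $|x|\le d$ and $|y|\le b\sigma$, move the contour to $\mathbb B_r-iy$. During this deformation $\operatorname{Im}(z+a)=s(y+\sigma v_0)$ with $0\le s\le1$. So $z+a$ stays in $\Omega(\delta)$, by (8) and (9). The collar contributes $O(e^{-\lambda_jr^2/2})$. For large $\lambda_j$ we get
$$|g_j(z,0)|\le\exp\lambda_j(-\xi_j\cdot y+|y|^2+2\epsilon).$$
At $z=0$ the same deformation gives $g_j(0)=\mathcal FQ_j(\lambda_j,\eta_j)+O(e^{-\lambda_jr^2/2})$. Hence $|g_j(0)|\ge e^{-2\epsilon\lambda_j}$.

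Fix $g_1$ and $g_2$. Take arbitrarily large $\Lambda=k_1\lambda_1=k_2\lambda_2$ with $k_j\in\mathbb N$, and put $G=g_1^{k_1}g_2^{k_2}$. Then $|G|\le e^{C\sigma\Lambda}$ on the two sets in (11), and
$$|G(0)|\ge e^{-4\epsilon\Lambda},\qquad|G(z,0)|\le e^{\Lambda(-\xi\cdot y+2|y|^2+4\epsilon)}\quad(|x|\le d,\ |y|\le b\sigma).\tag{12}$$

*Step 3: $G$ is small at every frequency.* We claim that
$$|\mathcal FG(\Lambda,\eta)|\le Ce^{-c_1\Lambda}\qquad\text{for all }\eta\in\mathbb R^l,\tag{13}$$
where $c_1>0$ does not depend on $\epsilon$, for $\epsilon$ small.

If $|\eta-\xi|\le c/2$, move the contour to $\mathbb B_d+itv_0$. The collar contributes $O(e^{\Lambda(Cr-d^2)})$. The new integral is
$$e^{\Lambda(t\eta\cdot v_0+t^2)}\,\mathcal F\big[G(\cdot+itv_0)\big](\Lambda,\eta+2tv_0).$$
By (10) and (11), it is $O(e^{\Lambda(Cr-c)})$.

If $|\eta-\xi|\ge c/2$, move the contour to $\mathbb B_d+iy$ with $y=-b\sigma(\eta-\xi)/|\eta-\xi|$. By (12), the integrand has modulus at most
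$$\exp\Lambda\big((\eta-\xi)\cdot\operatorname{Im}z+3|\operatorname{Im}z|^2-|x|^2+4\epsilon\big).$$
This is at most $e^{-\Lambda bc\sigma/4}$ on the new contour and at most $e^{-\Lambda d^2/2}$ on the collar. This proves (13).

*Step 4: contradiction.* Fix a smooth $\chi$ supported in the interior of $\mathbb B_d$ with $\chi(0)=1$. Let $u(x)=\chi(x)G(x,0)e^{-\Lambda x^2}$. By (13), $\|\widehat u\|_\infty\le Ce^{-c_1\Lambda}$. By (12) and Cauchy's estimates on polydiscs of radius $1/\Lambda$, we have $\|u\|_{C^{l+1}}\le C\Lambda^{l+1}e^{4\epsilon\Lambda}$.

Splitting the Fourier inversion integral at radius $R$ gives
$$e^{-4\epsilon\Lambda}\le|u(0)|\le CR^le^{-c_1\Lambda}+CR^{-1}\Lambda^{l+1}e^{4\epsilon\Lambda}.$$
Take $R=e^{9\epsilon\Lambda}$. If $\epsilon$ was chosen with $(9l+4)\epsilon<c_1$, this is false for large $\Lambda$. ∎

*Proof of Theorem B.*

$(2)\Rightarrow(3)$. Given $U$, take $K$ from Proposition 5 and apply Lemma 6 with $S=\{v:\xi\cdot v<0\}$.

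$(3)\Rightarrow(2)$. Let $f\in P(K)$ and $U\subset K$. Take $v_1\in\Gamma_U$ with $\xi\cdot v_1<0$. By (T), $\Gamma_U$ has interior points, so $v_1$ is part of a basis $v_1,\dots,v_l$ in $\Gamma_U$. Apply Lemma 7 to $v_1+\epsilon(v_2+\dots+v_l)$ with $\epsilon$ small.

$(2)\Rightarrow(1)$. This follows from (W1).

$(1)\Rightarrow(2)$. A CR germ $f$ extends in some direction $v_0$, by (T) and Lemma 7. So $WF_0f\subset\{\eta\cdot v_0>0\}$, and the convex cone generated by $WF_0f\cup\{0\}$ is closed. By Proposition 8 this cone lies in $\Sigma\cup\{0\}$, so it does not contain $\xi$.

Choose $v_1$ with $\xi\cdot v_1<0$ and $\eta\cdot v_1\ge0$ on $WF_0f$. For small $\epsilon>0$, the vector $v=v_1+\epsilon v_0$ satisfies $\xi\cdot v<0$ and $\eta\cdot v>0$ on $WF_0f$. Apply (W1).

Finally, the dual cones of the $\Gamma_U$ are convex and increase as $U$ shrinks. Their union is therefore convex. ∎

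## 7. The weighted criterion

**Lemma 9.** *Assume the expansion (1), and let $U$ be small. Every disc $A=(z,w)$ attached to $U$ with $A(1)=0$ satisfies*
$$|\xi\cdot\nu(A)-I_\xi(w)|\le C\int|w|^{m+1}d\mu,$$
*with $C$ independent of $A$.*

*Proof.* Lower every weight $m_j>m$ to $m$, and replace the corresponding $P_j$ by $0$. A Taylor monomial of $h$ that contains a lowered variable is nonlinear, so its new weight is at least $m+1$. Hence (1) still holds, and $I_\xi$ is unchanged. We may thus assume $m_j\le m$ for all $j$.

Write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. The variable $t=i(1+\zeta)/(1-\zeta)$ transforms $\mu$ into $dt/2\pi$ on $\mathbb R$. On smooth functions vanishing at $1$, it transforms $T_1$ into the Hilbert transform of the line. By M. Riesz's theorem, such functions satisfy
$$\|T_1g\|_p\le C_p\|g\|_p\qquad(1<p<\infty).\tag{14}$$

Put $q=m+1$, $\mathcal N=|w|+\sum|x_j|^{1/m_j}$ and $\epsilon=\sup_U\mathcal N\le1$. Along $A$ we have $\|\mathcal N\|_q<\infty$, since $\mathcal N^q=O(|1-\zeta|^{q/m})$. By Taylor's formula, $|h_j-P_j|\le C\mathcal N^{m_j+1}$.

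Let $a_j=\||x_j|^{1/m_j}\|_q$. Apply (14) with $p=q/m_j$ to $x_j=-T_1h_j(x,w)$. This gives
$$a_j\le C\Big(\|w\|_q+\sum_{m_i<m_j}a_i+\epsilon^{1/m}\|\mathcal N\|_q\Big).$$
By induction on the weights, $\|\mathcal N\|_q\le C\|w\|_q+C\epsilon^{1/m}\|\mathcal N\|_q$. So $\|\mathcal N\|_q\le C\|w\|_q$ when $U$ is small.

The same argument without remainders applies to the model solution $x^w$. Hence $\widetilde{\mathcal N}=\mathcal N(x,w)+\mathcal N(x^w,w)$ satisfies $\|\widetilde{\mathcal N}\|_q\le C\|w\|_q$.

Let $E_j=h_j(x,w)-P_j(x^w,w)$. Then $x_j-x_j^w=-T_1E_j$, and
$$|E_j|\le C\widetilde{\mathcal N}^{\,m_j+1}+C\sum_{m_i<m_j}\widetilde{\mathcal N}^{\,m_j-m_i}|T_1E_i|.$$
For the indices $i$ in this sum, $q/(m_i+1)>1$. Hölder's inequality, (14) and induction therefore give
$$\|E_j\|_{q/(m_j+1)}\le C\|w\|_q^{m_j+1}.$$
For $m_j=m$ this is an $L^1$ estimate. By (2), $\xi\cdot\nu(A)-I_\xi(w)=\sum_{m_j=m}\xi_j\int E_j\,d\mu$, and the lemma follows. ∎

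*Proof of Theorem C.* (a) Take $\phi$ with $I_\xi(\phi)<0$. Let $A_s$ be the attached disc with $w=s\phi$ and $A_s(1)=0$. By (4), $A_s$ is attached to any given $U$ for small $s>0$. By Lemma 9,
$$\xi\cdot\nu(A_s)=s^mI_\xi(\phi)+O(s^{m+1})<0.$$
Apply Theorem B. The same proof works for a slice, because Lemma 9 does not use minimality and discs attached to the slice are attached to $M$.

(b) For small $U$, Lemma 9 gives
$$\xi\cdot\nu(A)\ge\big(\tau(\xi)-C\sup|w|\big)\int|w|^md\mu\ge0$$
for every disc attached to $U$ with $A(1)=0$. Apply Theorem B.

(c) Put $R=P_\xi-t|w|^m$. Suppose that $u\le R$ is plurisubharmonic with $u(0)=0$, and let $\phi(1)=0$. For $0<r<1$, subharmonicity of $u(\phi-\phi(r))$ gives
$$0\le\int\frac{R(\phi(e^{i\theta})-\phi(r))}{|e^{i\theta}-r|^2}\,d\theta .$$
The integrand is uniformly bounded, since $m\ge2$. Letting $r\to1$ gives $\int R(\phi)\,d\mu\ge0$. Thus $\tau(\xi)\ge t$.

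Conversely, let $\tau(\xi)\ge t$, and let $g$ be a disc with $g(0)=0$. Take a smooth $\chi\ge0$, not identically zero, that vanishes near $1$. Lemma 2, applied to $\chi(\zeta)g(\sigma)$, gives discs $G_k$ with $G_k(1)=0$. By the homogeneity of $R$,
$$0\le\int R(G_k)\,d\mu\longrightarrow\int\chi^md\mu\cdot\frac1{2\pi}\int R(g)\,d\theta .$$
So the envelope of $R$ in (P) vanishes at $0$. It is the required minorant. ∎

### The sector theorem is a special case

On a slice with $\dim L=1$, suppose that $P_\xi=P(w)\not\equiv0$ and that $P\le0$ on a sector of opening $>\pi/m$. This is the hypothesis of [BZ, Theorem 1.1], with $\xi=-\xi^o$. An infinite weight, which [BZ] allows, can be replaced by a large finite one.

As in [BZ], choose $1/m<\alpha<1$ and $\beta$ so that $\phi=e^{i\beta}(1-\zeta)^\alpha$ takes values in the closed sector. Then $\int P(\phi)\,d\mu<0$. The discs $e^{i\beta}\big((1+\epsilon-\zeta)^\alpha-\epsilon^\alpha\big)$ converge to $\phi$ and are bounded by $C|1-\zeta|^\alpha$. Dominated convergence gives $\tau(\xi)<0$.

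### The example of Baracco and Zampieri

The introduction of [BZ] considers the finite type manifold
$$y_1=|w_1|^2+|w_2|^2+\mathcal O^3,\qquad y_2=|w_2|^4+x_1|w_1|^2+\mathcal O^5 .$$
We compute $\Sigma$ for every choice of the remainders. If $\xi_1\ne0$, then $m=2$ and $\tau(\xi)=\xi_1$.

For $\xi=(0,\pm1)$, use the half-plane variable $t$ and take
$$\phi=\Big(\frac{R}{t-2+i},\ \frac1{t+i}\Big),\qquad x_1^\phi=-\operatorname{Re}\Big(\frac{R^2}{t-2+i}+\frac1{t+i}\Big).$$
Poisson's formula gives $I_{(0,1)}(\phi)=\frac14-\frac{R^2}8$. This takes both signs as $R$ varies, so $\tau(0,1)<0$ and $\tau(0,-1)<0$. Therefore
$$\Sigma=\{\xi:\ \xi_1>0\}.$$

If $\phi$ takes values in a complex line, the term $x_1|w_1|^2$ integrates to zero, by the skew-symmetry of the Hilbert transform. Then $I_{(0,1)}(\phi)\ge0$. So the sector criterion on lines does not detect that $(0,1)\notin\Sigma$.

### The borderline case

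For the hypersurfaces $y=|w_1|^2\pm|w_2|^4$ and $\xi=1$, the leading terms agree and $\tau(\xi)=0$. By (2) and Theorem B, $\xi\in\Sigma$ for the plus sign and $\xi\notin\Sigma$ for the minus sign. So neither strict inequality in Theorem C can be relaxed.
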